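\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\sH}{\mathcal{H}}
\newcommand{\sA}{\mathcal{A}}
\newcommand{\sC}{\mathcal{C}}
\newcommand{\sW}{\mathcal{W}}
\newcommand{\sN}{\mathcal{N}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\BdR}{\mathbf{B}_{\rm dR}}
\newcommand{\Bcris}{\mathbf{B}_{\rm cris}}

\newtheorem{theo}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{question}[equation]{Question}
\theoremstyle{definition}
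\newtheorem{definition}[equation]{Definition}
\newtheorem{rem}[equation]{Remark}

\begin{document}

\title[Fujita's question modulo primes]{Fujita's semiampleness question modulo primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Fujita asked whether the direct image $V$ of the relative dualizing sheaf of a fibration over a curve is semiample. Catanese and Dettweiler showed that over $\CC$ the answer is negative.

We prove that the answer becomes positive after reduction modulo a set of primes of positive density, for every fibration defined over a number field and for fibres of any dimension. Over a base of arbitrary dimension, the reduction of $V$ is semiample over a dense open set. No ordinarity assumption is made: we twist the Cartier operator by a flat endomorphism.

For semistable families of curves we determine, up to finitely many exceptions, the primes modulo which $V$ is nef. As a consequence, $V$ is semiample in characteristic zero if and only if it is nef modulo almost all primes. For the standard Catanese--Dettweiler surfaces of exponent $n$, the primes in question are those congruent to $\pm1$ modulo $n$.
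\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

We start by recalling what is known about the sheaf $V:=f_*\omega_{X|B}$ attached to a fibration $f:X\to B$ of a smooth projective variety over a curve.

Over $\CC$, Fujita's theorems (\cite{fuj1}, \cite{fuj2}, \cite{cd1}) say that $V$ is nef, and that $V=A\oplus Q$ with $A$ ample and $Q$ unitary flat. Fujita asked whether $V$ is semiample (\cite{katata}). Catanese and Dettweiler (\cite{cd1}, \cite{cd2}) proved that this holds exactly when $Q$ has finite monodromy, and they constructed fibred surfaces for which the monodromy is infinite.

In positive characteristic even nefness fails (\cite{mb}). The known positivity theorems there assume that Frobenius acts nondegenerately on the fibres (\cite{jang}, \cite{pat}, \cite{ejiri}). For a given variety over a number field, it is in general an open problem whether such a hypothesis holds modulo infinitely many primes. Nor can one simply specialize the complex theorem, because nefness is not an open condition on the set of primes (\cite{langer1}).

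Our main result is that Fujita's expectation is nevertheless correct modulo a positive proportion of all primes. In the statement, $V_\fp$ is the reduction of $V$ modulo $\fp$, and `almost all' means `all but finitely many'.

\begin{theo}\label{main}
Let $f:X\to B$ be a fibration of smooth projective varieties over a number field $K$, and let $V:=f_*\omega_{X|B}$. There is a finite Galois extension $K'$ of $\QQ$, containing $K$, with the following property. For almost all primes $p$ which split completely in $K'$, and for each prime $\fp$ of $K$ above $p$:
\begin{enumerate}
\item $V_\fp$ is semiample over a dense open subset of $B_\fp$;
\item if $B$ is a curve, then $V_\fp$ is semiample.
\end{enumerate}
\end{theo}

The dimension of the fibres is arbitrary, and in (1) so is the dimension of $B$. Both assertions are false in characteristic zero.

For families of curves we can identify the primes. The Galois group of $\QQ$ permutes the isomorphism classes of irreducible constituents of $R^1f_*\CC$. Let $L\subset\CC$ be the number field fixed by the stabilizer of the set of unitary constituents.

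\begin{theo}\label{curves}
Let $f:S\to B$ be a semistable fibration of a surface over a curve, defined over a number field $K\subset \CC$ containing $L$. For almost all primes $\fp$ of $K$ the following are equivalent:
\begin{enumerate}
\item $V_\fp$ is nef;
\item $V_\fp$ is semiample;
\item the prime $\fp\cap L$ of $L$ has residue degree one.
\end{enumerate}
Moreover, $V$ is semiample in characteristic zero if and only if $L=\QQ$, hence if and only if $V_\fp$ is nef for almost all $\fp$.
\end{theo}

Thus each semistable fibred surface over a number field which answers Fujita's question in the negative violates Fujita's first theorem modulo a positive density of primes. For the standard surfaces of \cite{cd2} we find $L=\QQ(\cos\frac{2\pi}{n})$. So no positive lower bound for the density in Theorem \ref{main} is valid for all fibrations.

The proof of Theorem \ref{main} has three steps.
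\begin{enumerate}
\item Each flat endomorphism $g$ of the de Rham bundle, composed with the Cartier operator, gives a map $\psi_g:V_\fp\to F^*V_\fp$. It suffices that one $\psi_g$ be generically bijective.
\item If all the determinants $\det\psi_g$ vanish, so do their derivatives. Hodge theory then shows that an exterior power of the Cartier operator kills the image of a certain central idempotent $e$.
\item This is impossible if $e$ commutes with the crystalline Frobenius. By $p$-adic Hodge theory and the Hermite--Minkowski theorem, it does so at the primes which split in a fixed number field.
\end{enumerate}

Several ingredients come from earlier work. The study of Hasse--Witt maps through the Gauss--Manin connection goes back to Igusa, Dwork and Katz (\cite{katz1}, \cite{katz2}). Lemma \ref{lang} is a variant of a theorem of Lange and Stuhler (\cite{ls}). The permutation of isotypic components by Frobenius appears in Andr\'e's work on $p$-curvatures (\cite{andre}), and related periodicity results for rigid and for motivic connections are in \cite{eg} and \cite{ks}. The mechanism destroying nefness in Theorem \ref{curves} is the one known for quaternionic Shimura varieties at inert primes (see \cite{langer1}, and compare \cite{brenner}).

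In the last section we explain what remains open. In particular we do not settle Fujita's question for complex Kodaira fibrations, and we prove the converse contained in Theorem \ref{curves} only for fibres of dimension one.

\section{Fujita's theorems and semiampleness in positive characteristic}

A {\em fibration} is a surjective morphism with connected fibres between smooth, geometrically connected, projective varieties. We shall use the following results.

\begin{theo}[\cite{fuj2}, \cite{cd1}]\label{fujita}
Let $f:X\to B$ be a complex fibration over a curve, with fibres of dimension $m$. Then $V=A\oplus Q$, where $A$ is ample and $Q$ is unitary flat. Over the locus where $f$ is smooth, $Q$ comes from a sub-local system of $R^mf_*\CC$. The bundle $V$ is semiample if and only if $Q$ has finite monodromy.
\end{theo}

Let now $V$ be a torsion free coherent sheaf on a normal projective variety $B$ over an algebraically closed field. An open subset is {\em big} if its complement has codimension at least two. Choose a big open set $B_1$ on which $V$ is locally free. A section of $\Sym^NV$ over $B_1$ is a function on the total space of $V^\vee|_{B_1}$, homogeneous of degree $N$. We call it a {\em form}. By normality, the space of forms does not depend on $B_1$.

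\begin{definition}
We say that $V$ is {\em semiample over} a subset $U\subset B_1$ if, for each $b\in U$ and each nonzero $\xi\in V_b^\vee$, some form of positive degree does not vanish at $\xi$.
\end{definition}

If $V$ is locally free and $U=B$, this is Fujita's definition: a positive multiple of the tautological line bundle on $\operatorname{Proj}(\Sym V)$ is base point free. Observe that a direct sum of semiample bundles is semiample.

\begin{lemma}\label{norm}
Let $u:B'\to B$ be a finite surjective morphism of normal varieties. Assume that the sections of $u^*V$ over $u^{-1}(B_1)$ generate it over $u^{-1}(U)$. Then $V$ is semiample over $U$.
\end{lemma}

\begin{proof}
Given $b$ and $\xi$, a general section $s$ satisfies $\xi(s(b'))\ne0$ at each of the finitely many points $b'$ above $b$. View $s$ as a function on the total space of $u^*V^\vee$, which is finite over the normal variety $V^\vee|_{B_1}$. Its norm is a form of degree $\deg u$. Since $s$ is a unit at all the points above $\xi$, its norm is a unit at $\xi$.
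\end{proof}

In characteristic $p$ we write $F$ for the absolute Frobenius of $B$.

\begin{lemma}\label{lang}
Assume that the characteristic is $p>0$. Let $\psi:V\to F^*V$ be a homomorphism on $B_1$ which is bijective over a dense open set $U$. Then there is a finite surjective morphism $u:B'\to B$ satisfying the hypothesis of Lemma \ref{norm}.
\end{lemma}

\begin{proof}
Let $r$ be the rank of $V$. Inside the total space of $V|_{B_1}$ consider the subgroup scheme $G$ defined by $F^*s=\psi(s)$. In a local frame its equations are
$$x_i^p=\sum_j a_{ij}x_j,\qquad i=1,\dots,r,$$
where $(a_{ij})$ is the matrix of $\psi$. Hence $G$ is finite and flat of degree $p^r$ over $B_1$, and \'etale over $U$.

A geometric fibre of $G$ over $U$ is an $\FF_p$-vector space of dimension $r$. We claim that a basis $s_1,\dots,s_r$ of it is a basis of the fibre of $V$. Otherwise take a shortest relation $\sum c_is_i=0$, with one coefficient equal to $1$. Applying $F^*$ and then $\psi^{-1}$ gives $\sum c_i^ps_i=0$. By minimality all the $c_i$ lie in $\FF_p$, a contradiction.

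Let $B'$ be the normalization of $B$ in a finite extension which splits the generic fibre of $G$. The $p^r$ rational sections so obtained are regular over $u^{-1}(B_1)$, because $G$ is finite and $B'$ is normal. Over $u^{-1}(U)$ they are disjoint, because $G$ is \'etale there. So they generate $u^*V$ over $u^{-1}(U)$.
\end{proof}

\subsection{Reduction modulo primes and semistable reduction}\label{conventions}

Finitely many varieties, sheaves and maps over a number field $K$ extend to a model over $\hol_K[1/N]$, for a suitable $N$. The index $\fp$ denotes reduction modulo $\fp$. Positivity notions refer to the algebraic closure of the residue field.

We enlarge $N$ freely. In particular we may assume that all the direct images considered commute with reduction, so that $V_\fp=(f_\fp)_*\omega_{X_\fp|B_\fp}$. We may also assume that dense, respectively big, open sets remain so after reduction. In proving Theorems \ref{main} and \ref{curves} we may replace $K$ by a finite extension.

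We say that $f$ is {\em semistable in codimension one} if there are a big open set $B_1\subset B$ and a smooth divisor $D\subset B_1$ such that $f$ is smooth over $B^\circ:=B_1\setminus D$, and has semistable reduction along $D$. The latter means that \'etale locally $f$ is the composition of a smooth morphism with the one defined by $x_1\cdots x_k=t$, where $t$ is a local equation of $D$.

\begin{prop}[\cite{viehweg}, Proposition 6.1 and Lemma 3.2]\label{ssred}
After a finite extension of $K$, there are a finite surjective morphism $u:B'\to B$, with $B'$ smooth, and a fibration $f':X'\to B'$ which is semistable in codimension one and birational to the pull back of $f$. There is an injection $f'_*\omega_{X'|B'}\to u^*V$, bijective at the generic point.
\end{prop}

\section{The Cartier operator and its twists}\label{cartier}

In this section and in the next one, $f$ is semistable in codimension one, with fibres of dimension $m$, and $r:=\operatorname{rank}V>0$. We fix an embedding $K\subset\CC$ and, after enlarging $K$, a point $b\in B^\circ(K)$.

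On $B_1$ consider the logarithmic de Rham bundle
$$\sH:=R^mf_*\Omega^\bullet_{X|B}(\log).$$
It is locally free, and the Gauss--Manin connection $\nabla$ has logarithmic poles along $D$ with nilpotent residues (\cite{steenbrink}, \cite{illusie}). So $\sH$ is Deligne's canonical extension of its restriction to $B^\circ$. The last step of its Hodge filtration is the subbundle $V=f_*\Omega^m_{X|B}(\log)$.

Let $\sA$ be the $K$-algebra of flat endomorphisms of $\sH|_{B^\circ}$. By functoriality of the canonical extension, $\sA$ acts on $\sH$ over $B_1$. By regularity, $\sA\otimes_K\CC$ is the commutant of the monodromy on $H^m(X_b,\CC)$. The elements of $\sA$ need not preserve $V$.

For almost all $\fp$ the logarithmic Cartier isomorphism (\cite{kato}, Theorem 4.12, and \cite{illusie}) yields the conjugate spectral sequence
\begin{equation}\label{conj}
E_2^{i,j}=F^*R^if_{\fp*}\Omega^j_{X_\fp|B_\fp}(\log)\ \Longrightarrow\ R^{i+j}f_{\fp*}\Omega^\bullet_{X_\fp|B_\fp}(\log).
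\end{equation}
Its edge homomorphism is the {\em Cartier operator}
$$\pi:\sH_\fp\to F^*V_\fp .$$
It is defined on the whole of $B_{1,\fp}$. Over $B^\circ_\fp$ it is horizontal for $\nabla$ and for the canonical connection of a Frobenius pull back (\cite{katz1}, \cite{katz2}).

\begin{definition}
For $g\in\sA$ and almost all $\fp$, the {\em twisted Cartier operator} is
$$\psi_g:=\pi\circ g|_{V_\fp}:V_\fp\to F^*V_\fp .$$
\end{definition}

For $g=1$ this is the dual of the Hasse--Witt map. The case of a product $X=Y\times B$ shows why twists are useful. There we do not know that $\psi_1$ is bijective for infinitely many $\fp$. But $\sA$ is a full matrix algebra, and for almost all $\fp$ some $\psi_g$ is bijective.

We need the relation of $\pi$ with the crystalline Frobenius at the single point $b$. Assume that $K_\fp=\QQ_p$. For almost all such $\fp$, the group $M:=H^m_{\rm cris}(X_{b,\fp}/\ZZ_p)$ is the lattice in $\sH_b\otimes_K\QQ_p$ given by the model, and $M/pM=H^m_{\rm dR}(X_{b,\fp})$. It carries a linear Frobenius $\varphi$ and a perfect Poincar\'e pairing, with $\langle\varphi x,\varphi y\rangle=p^m\langle x,y\rangle$. The following fact is standard (compare \cite{bo}, Section 8).

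\begin{lemma}\label{versch}
For almost all such $\fp$, the operator $\Phi:=p^m\varphi^{-1}$ preserves $M$. Its reduction modulo $p$ has image $V_{b,\fp}$, and has the same kernel as $\pi_b$.
\end{lemma}

\begin{proof}
The operator $\Phi$ is the transpose of $\varphi$, so it preserves $M$. For almost all $\fp$ the Hodge spectral sequence of $X_{b,\fp}$ degenerates. By a dimension count, so does the conjugate one.

The reduction of $\varphi$ is the composition of the projection $H^m_{\rm dR}\to H^m(\hol)$ with the inclusion of $E_2^{m,0}\cong H^m(\hol)$ in $H^m_{\rm dR}$. Its kernel is therefore the step $\mathrm{Fil}^1$ of the Hodge filtration, and its image is $E_2^{m,0}$.

Both filtrations are multiplicative. By Serre duality, the orthogonal of $\mathrm{Fil}^1$ is then $H^0(\Omega^m)$, and the orthogonal of $E_2^{m,0}$ is $\ker\pi_b$. These are the image and the kernel of the transpose.
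\end{proof}

\section{A central idempotent and its Frobenius}

On $B^\circ$ put $\sW:=\Lambda^r\sH$ and $\ell:=\Lambda^rV\subset\sW$. Let $\sC$ be the $K$-algebra of the flat endomorphisms of $\sW$ which commute with $\Lambda^rg$ for all $g\in\sA$. This construction commutes with field extensions, since $\sA$ is Zariski dense in each of its scalar extensions.

Let $G\subset GL(H^m(X_b,\CC))$ be the Zariski closure of the monodromy group, and let $\fg$ be its Lie algebra. We use three theorems of Deligne (\cite{hodge2}, 4.1.1, 4.1.2 and 4.2.6) on the cohomology of a smooth projective family over a smooth variety:
\begin{itemize}
\item the monodromy invariant classes on a fibre are the restrictions of the classes on a smooth compactification of the total space;
\item the Hodge components of a flat global section are flat (theorem of the fixed part);
\item the monodromy representation is semisimple.
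\end{itemize}
By the last one, $G$ is reductive and $\sA$ is semisimple.

\begin{lemma}\label{grading}
Let $h$ be the endomorphism of $H^m(X_b,\CC)$ which is multiplication by $i$ on $H^{i,m-i}$. Then $h\in\fg+\sA\otimes_K\CC$.
\end{lemma}

\begin{proof}
Let $T$ be the space of invariants of the identity component $G^0$ in a mixed tensor power of $H^m(X_b,\CC)$, on which $h$ acts as a derivation. Then $T$ is the space of flat global sections of the corresponding local system on a finite \'etale cover of $B^\circ$.

By the theorem of the fixed part, $h$ preserves $T$, and parallel transport on the cover respects the Hodge decomposition of $T$. A loop in $B^\circ$ lifts to a path in the cover. Hence each element $\gamma$ of the monodromy group commutes with $h$ on $T$.

Thus $\gamma h\gamma^{-1}-h$ annihilates all the tensor invariants of $G^0$. A reductive group is the stabilizer of its tensor invariants, so $\gamma h\gamma^{-1}-h\in\fg$. In other words, the class of $h$ in $\End(H^m(X_b,\CC))/\fg$ is $G$-invariant. By semisimplicity it is the class of a $G$-invariant endomorphism.
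\end{proof}

\begin{prop}\label{idempotent}
The algebra $\sC$ is semisimple. It has a central idempotent $e$ such that:
\begin{enumerate}
\item $e$ is the identity on the line $\ell_b$;
\item there are $g_1,\dots,g_k\in\sA$, a dense affine open set $U\subset B^\circ$ and a generator $s$ of $\ell|_U$, such that $e\sW|_U$ is contained in the $\hol_U$-span of finitely many iterated covariant derivatives, of order $\ge0$, of the sections $(\Lambda^rg_i)(s)$.
\end{enumerate}
\end{prop}

\begin{proof}
The algebra $\sC\otimes\CC$ is the commutant, on $\sW_b\otimes\CC$, of the reductive group $\tilde G:=G\times(\sA\otimes\CC)^*$. So it is semisimple.

It commutes with the Lie algebra of $\tilde G$, hence with $h$ by Lemma \ref{grading}. Therefore it preserves the eigenspace of $h$ with eigenvalue $mr$, which is the line $\ell_b\otimes\CC$. We obtain a character $\chi:\sC\to K$. By semisimplicity $\sC=Ke\times\ker\chi$ for a central idempotent $e$, and (1) holds.

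The $\tilde G$-module $e\sW_b\otimes\CC$ is semisimple, and its only endomorphisms are the scalars. So it is irreducible, and it is generated by $\ell_b$.

At the generic point of $B^\circ$, take the span of all the iterated derivatives of all the sections $(\Lambda^rg)(s)$, for $g\in\sA$ and $s$ a generator of $\ell$. This subspace is stable under $\nabla$, so it extends to a flat subbundle $\sN\subset\sW$. The subbundle $\sN$ contains $\ell$ and is stable under each $\Lambda^rg$. Hence $\sN_b\otimes\CC$ is a $\tilde G$-submodule containing $\ell_b$, and $\sN\supset e\sW$. Finitely many of the derivatives span $\sN$ over a dense open set, which proves (2).
\end{proof}

Next we use the comparison theorems of $p$-adic Hodge theory (\cite{faltings}, \cite{tsuji}). For smooth projective varieties $Y$ over a $p$-adic field there are Galois equivariant isomorphisms
$$H^*_{\text{\'et}}(\bar Y,\QQ_p)\otimes\BdR\cong H^*_{\rm dR}(Y)\otimes\BdR ,$$
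compatible with pull backs, products and Poincar\'e duality. In the case of good reduction the \'etale cohomology is a crystalline representation, and the isomorphism comes from a Frobenius equivariant one over $\Bcris$. Recall also that subrepresentations and tensor constructions of crystalline representations are crystalline, and that a crystalline representation with finite image is unramified.

\begin{prop}\label{frobenius}
There is a finite Galois extension $K'$ of $\QQ$, containing $K$, such that $e$ commutes with $\Lambda^r\varphi$ on $\sW_b\otimes_KK_\fp$ for almost all $p$ which split completely in $K'$, and all $\fp$ above $p$.
\end{prop}

\begin{proof}
Step 1: the $p$-adic counterpart of $\sC$.

For $a\ge1$ let $Y_a$ be a smooth projective compactification, over $K$, of the $2a$-fold fibre product of $f^{-1}(B^\circ)$ over $B^\circ$. In each of the Betti, de Rham and $p$-adic theories we have a map
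$$H^{2ma}(Y_a)(ma)\to H^{2ma}(X_b^{2a})(ma)\to\End\big(H^m(X_b)^{\otimes a}\big),$$
given by restriction, a K\"unneth projection and Poincar\'e duality. By Deligne's first theorem, the Betti image is the commutant of the monodromy. So the de Rham image is the algebra of flat endomorphisms of $\sH^{\otimes a}$, and the $p$-adic image is a subalgebra $\sA_{a,p}$ stable under $\Gal(\bar K/K)$. At each place above $p$, the comparison isomorphism identifies these two algebras after extension of scalars to the field $\BdR$.

Since $\Lambda^r$ is a direct summand of the $r$-th tensor power, we can define
$$\sC_p\subset\End\big(\Lambda^rH^m_{\text{\'et}}(\bar X_b,\QQ_p)\big)$$
from $\sA_{1,p}$ and $\sA_{r,p}$ by the same rule which defined $\sC$. Let $Z$ and $Z_p$ be the centres of $\sC$ and $\sC_p$. Then $Z_p$ is stable under the Galois group, and comparison gives
\begin{equation}\label{centres}
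Z_p\otimes_{\QQ_p}\BdR=Z\otimes_K\BdR .
\end{equation}
In particular $Z_p$ is an \'etale $\QQ_p$-algebra, whose dimension $d:=\dim_KZ$ is independent of $p$.

Step 2: one number field trivializes almost all the $Z_p$.

The Galois group acts on $Z_p$ by algebra automorphisms. So it acts through the group of a Galois extension $K(p)/K$ of degree at most $d!$, which we choose minimal.

Choose $N$ such that $X_b$ has good reduction outside $N$, and let $p\nmid N$. Then $K(p)/K$ is unramified outside $Np$. At the places above $p$ the representation $Z_p$ is crystalline with finite image, so $K(p)/K$ is unramified there too.

By the Hermite--Minkowski theorem, $K$ has only finitely many extensions of degree at most $d!$ which are unramified outside $N$. Let $K'$ be the Galois closure over $\QQ$ of their compositum.

Step 3: conclusion.

Let $p\nmid N$ split completely in $K'$. Then $K_\fp=\QQ_p$, and its Galois group acts trivially on $Z_p$. Thus the elements $z\otimes1$, for $z\in Z_p$, of $\End(\Lambda^rH^m_{\text{\'et}})\otimes\Bcris$ are fixed both by the Galois group and by Frobenius. Under comparison they become endomorphisms of $\sW_b\otimes_K\QQ_p$ which commute with $\Lambda^r\varphi$.

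By \eqref{centres} they lie in $Z\otimes_K\QQ_p$, and by equality of dimensions they fill it. Since $e\in Z$, we are done.
\end{proof}

\begin{rem}
We do not claim that the Galois actions on the algebras $Z_p$ are compatible as $p$ varies. The finiteness argument of Step 2 replaces this, and no algebraicity of Hodge classes is used.
\end{rem}

\section{The positive answer to Fujita's question modulo primes}

\begin{prop}\label{twist}
Let $f$ be semistable in codimension one, and let $g_1,\dots,g_k$ and $K'$ be as in Propositions \ref{idempotent} and \ref{frobenius}. For almost all $p$ which split completely in $K'$, and all $\fp$ above $p$, at least one of the maps
$$\psi_{g_i}:V_\fp\to F^*V_\fp$$
is generically bijective.
\end{prop}

\begin{proof}
Discarding finitely many primes, we may assume that $e$, the $g_i$ and both assertions of Proposition \ref{idempotent} extend to the model, and that $B^\circ_\fp$ is integral. Consider the horizontal homomorphism
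$$\lambda:=\Lambda^r\pi:\sW_\fp\to F^*\ell_\fp .$$

Assume that no $\psi_{g_i}$ is generically bijective. Then $\lambda\big((\Lambda^rg_i)(s)\big)=(\det\psi_{g_i})(s)$ vanishes identically, for each $i$. Being horizontal, $\lambda$ also kills all the derivatives of the sections $(\Lambda^rg_i)(s)$. By Proposition \ref{idempotent}(2), $\lambda\circ e=0$ on $U_\fp$. Hence $\lambda\circ e=0$ on $B^\circ_\fp$, and in particular at $b$.

Let $P$ be the reduction of $\Lambda^r\Phi$ modulo $p$. By Lemma \ref{versch}, $P$ has image $\ell_{b,\fp}$ and the same kernel as $\lambda_b$. Therefore $Pe=0$.

On the other hand $Pe=eP$ by Proposition \ref{frobenius}, and $eP=P$ because $e$ is the identity on $\ell_{b,\fp}$. So $P=0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We may assume that $V\ne0$. Let $f':X'\to B'$ be as in Proposition \ref{ssred}, and put $V':=f'_*\omega_{X'|B'}$. Take for $K'$ the field given by Proposition \ref{twist} for $f'$, and let $\fp$ be a prime to which that proposition applies.

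By Lemma \ref{lang}, the pull back of $V'_\fp$ to a finite normal cover $B''$ of $B'_\fp$ is generically generated by its sections over a big open set. Let $w:B''\to B_\fp$ be the composed map. The pull back of $V'_\fp$ maps to $w^*V_\fp$, bijectively at the generic point. Hence:

\smallskip
$(*)$ \ $w^*V_\fp$ is generically generated by its sections over the inverse image of the locus where $V_\fp$ is locally free.
\smallskip

Since $w$ is finite, these sections generate over the inverse image of a dense open set. Assertion (1) follows from Lemma \ref{norm}.

Let now $B$ be a curve. The summand $A$ of Theorem \ref{fujita} is the part of positive slope of the Harder--Narasimhan filtration, so it is defined over $K$. The extension of $V/A$ by $A$ splits over $\CC$, hence over $K$. Therefore $V_\fp=A_\fp\oplus Q_\fp$ for almost all $\fp$, with $\deg Q_\fp=0$, and with $A_\fp$ ample by openness of ampleness.

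By $(*)$, the bundle $w^*Q_\fp$ has global sections forming a basis at the generic point. Their determinant is a nonzero section of a line bundle of degree zero, so it vanishes nowhere. Thus $w^*Q_\fp$ is trivial. By Lemma \ref{norm} the bundle $Q_\fp$ is semiample, and so is $A_\fp\oplus Q_\fp$.
\end{proof}

Having allowed bases of arbitrary dimension, we can remove the assumption on the field of definition.

\begin{cor}
Every complex projective fibration over a curve has a model over a finitely generated ring $R\subset\CC$ such that $V$ is semiample at a Zariski dense set of closed points of $\operatorname{Spec}R$.
\end{cor}

\begin{proof}
The fibration comes from the generic fibre of a family $\mathcal X\to\mathcal B\to T$, where $T$ is a smooth, geometrically connected, affine variety over a number field. Shrink $T$ so that $V$ is locally free, commutes with base change, and splits as $A\oplus Q$, with $A$ ample and $Q$ of degree zero on each curve $\mathcal B_t$. Let $\operatorname{Spec}R$ be a model of $T$ over which the same holds.

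Apply $(*)$ to a smooth projective compactification of $\mathcal X\to\mathcal B$. For infinitely many $\fp$, and for $t$ in a dense open subset of $T_\fp$, the bundle $V_t$ is generically generated by global sections on a finite cover of $\mathcal B_t$. The last paragraph of the previous proof shows that $V_t$ is semiample.
\end{proof}

\section{Families of curves and the primes where nefness fails}

Let $f:S\to B$ be as in Theorem \ref{curves}, and let $E$ be the centre of the algebra of endomorphisms of the local system $R^1f_*\QQ$ on $B^\circ$. It is a product of number fields. Put $\Sigma:=\operatorname{Hom}(E,\CC)$. The isotypic decomposition of $\HH:=R^1f_*\CC$ is
$$\HH=\bigoplus_{\tau\in\Sigma}\HH_\tau,\qquad \HH_\tau\cong \mathbb W_\tau^{\oplus d_\tau},$$
where $E$ acts on $\HH_\tau$ through $\tau$, and $\mathbb W_\tau$ is irreducible.

Let $\tilde E\subset\CC$ be the Galois extension of $\QQ$ generated by the fields $\tau(E)$. An element $\sigma\in\Gal(\tilde E/\QQ)$ acts on $\Sigma$ by composition, and $\mathbb W_{\sigma\tau}$ is a Galois conjugate of $\mathbb W_\tau$. In particular they have the same rank.

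Let $\Sigma_u$ be the set of those $\tau$ for which $\mathbb W_\tau$ is unitary. It is stable under complex conjugation. By definition, $\Gal(\tilde E/L)$ is the stabilizer of $\Sigma_u$.

The elements of $E$ have Hodge type $(0,0)$, hence they are rational endomorphisms of the Jacobian scheme over $B^\circ$ (\cite{hodge2}, 4.2.8 and 4.4.3). We enlarge $K$ so that it contains $\tilde E$ and these endomorphisms are defined over it. We get splittings $\sH=\bigoplus\sH_\tau$ and $V=\bigoplus V_\tau$ over $K$. Each $\sH_\tau$ has degree zero, since the residues are nilpotent.

\begin{lemma}\label{pieces}
(a) Let $\tau\in\Sigma_u$. There is a stable bundle $W_\tau$ of degree zero on $B$, with the same rank as $\mathbb W_\tau$, such that $\sH_\tau$, $V_\tau$ and $\sH_\tau/V_\tau$ are direct sums of copies of $W_\tau$. At least one of $W_\tau$ and $W_\tau^\vee$ is a direct summand of $V$.

(b) If $\tau\notin\Sigma_u$, then $V_\tau$ is nonzero and ample.
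\end{lemma}

\begin{proof}
(a) The local monodromies of $\mathbb W_\tau$ are unipotent and unitary, hence trivial. The associated bundle $W_\tau$ on $B$ is stable of degree zero by \cite{ns}. The Hodge filtration of $\HH_\tau=\mathbb W_\tau\otimes\CC^{d_\tau}$ is induced by a constant filtration of $\CC^{d_\tau}$ (\cite{finitude}, Proposition 1.13). This gives the first assertion. The second follows because the polarization identifies $\sH/V$ with $V^\vee$.

(b) If $V_\tau=0$, the polarization is definite on $\HH_\tau$, so $\tau\in\Sigma_u$. By Theorem \ref{fujita}, $Q$ is contained in $\bigoplus_{\tau\in\Sigma_u}V_\tau$. Hence the other $V_\tau$ are quotients of the ample bundle $V/Q$.
\end{proof}

The $W_\tau$ are Jordan--H\"older factors of bundles defined over $K$, so we may assume that they are defined over $K$ too. By openness of stability and of ampleness, Lemma \ref{pieces} remains true modulo almost all primes.

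\begin{lemma}\label{shift}
Let $\sigma\in\Gal(\tilde E/\QQ)$ be the Frobenius element of $\fp\cap\tilde E$. For almost all $\fp$, and all $\tau$, there is an exact sequence on $B_\fp$
$$0\to F^*(\sH_\tau/V_\tau)_\fp\to(\sH_{\sigma\tau})_\fp\to F^*(V_\tau)_\fp\to0 .$$
\end{lemma}

\begin{proof}
In relative dimension one, the spectral sequence \eqref{conj} gives
$$0\to F^*(\sH/V)_\fp\to\sH_\fp\to F^*V_\fp\to0 .$$
Over $B^\circ_\fp$ this is the corresponding sequence of the Jacobian scheme, so it is equivariant for an order of $E$. By density it is equivariant over $B_\fp$.

If $z$ acts on a bundle as the scalar $\tau(z)$, it acts on the Frobenius pull back as $\tau(z)^p\equiv\sigma\tau(z)\pmod\fp$. For almost all $\fp$ the characters in $\Sigma$ stay distinct modulo $\fp$. Taking the eigenspaces for $\sigma\tau$ gives the claim.
\end{proof}

\begin{proof}[Proof of Theorem \ref{curves}]
We omit the index $\fp$. Condition (3) says that $\sigma\in\Gal(\tilde E/L)$, that is, $\sigma\Sigma_u=\Sigma_u$. Clearly (2) implies (1).

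(1) $\Rightarrow$ (3). Assume that $V$ is nef, and let $\tau\in\Sigma_u$. By Lemma \ref{pieces}(a), $W_\tau$ or its dual is nef. The dual of a nef bundle of degree zero on a curve is nef, so $W_\tau$ is nef in both cases.

By Lemma \ref{shift}, $\sH_{\sigma\tau}$ is an extension of nef bundles. So it is nef of degree zero, and has no subbundle of positive degree. By Lemma \ref{pieces}(b), $\sigma\tau\in\Sigma_u$.

(3) $\Rightarrow$ (2). Let $\tau\in\Sigma_u$. By Lemma \ref{shift}, $F^*W_\tau$ is a subbundle or a quotient bundle of degree zero of a direct sum of copies of the stable bundle $W_{\sigma\tau}$. So it is itself such a direct sum. Comparing ranks, $F^*W_\tau\cong W_{\sigma\tau}$.

Hence $W:=\bigoplus_{\tau\in\Sigma_u}W_\tau$ satisfies $W\cong F^*W$. By Lemmas \ref{lang} and \ref{norm}, each $W_\tau$ is semiample. By Lemma \ref{pieces}, so is $V$.

We return to characteristic zero. By Theorem \ref{fujita} and Lemma \ref{pieces}, $V$ is semiample if and only if all the $\mathbb W_\tau$ with $\tau\in\Sigma_u$ have finite monodromy. If they do, their Galois conjugates are unitary, and $L=\QQ$.

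Conversely, if $L=\QQ$, then $\bigoplus_{\tau\in\Sigma_u}\HH_\tau$ is defined over $\QQ$. Its monodromy preserves a lattice and a definite Hermitian form, so it is finite.

Finally, if $L\neq\QQ$, some element of $\Gal(\tilde E/\QQ)$ has no conjugate in the proper subgroup $\Gal(\tilde E/L)$. By Chebotarev's theorem, a positive density of primes $p$ have no factor of degree one in $L$. For almost all of them, $V_\fp$ is not nef at any $\fp$ above $p$.
\end{proof}

We now apply this to the examples of Catanese and Dettweiler. Let $n\ge5$ be coprime to $6$. The {\em standard case} of \cite{cd2}, Section 4, is a semistable fibration $f:S\to B$ obtained, through a cyclic base change of degree $n$, from the family of curves
$$z^n=y(y-1)(y-x)^{n-3}.$$
Its fibres have genus $n-1$, and its base has genus $\frac{n-1}2$.

\begin{cor}
For this fibration $L=\QQ(\cos\frac{2\pi}n)$. For almost all $p$, the reduction of $V$ is semiample if $p\equiv\pm1\pmod n$, and is not nef otherwise.
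\end{cor}

\begin{proof}
The local system $\HH$ is the sum of rank two eigenspaces $\HH_j$, for $0<j<n$. The Galois group acts through $(\ZZ/n)^*$, by multiplication of the indices. By the formula for the Hodge numbers in \cite{cd2}, Section 3, the part $V_j$ of type $(1,0)$ has rank $\lfloor 3j/n\rfloor$.

If this rank is $0$ or $2$, then $\HH_j$ is unitary. If it is $1$, then $V_j$ is not a flat subbundle, because before the base change $\HH_j$ is irreducible (\cite{cd2}, Appendix). So $V_j$ has positive degree, and $\HH_j$ is irreducible and not unitary.

Hence $L$ is the fixed field of the stabilizer of $\{j:\ n/3<j<2n/3\}$. We show in the Appendix that this stabilizer is $\{\pm1\}$.
\end{proof}

\section{General observations and relation with Kodaira fibrations}

In Theorem \ref{main}(1) the dense open set cannot be replaced by the whole base. Take a smooth projective model of the family of stable curves of genus two over a smooth base which is generically finite and surjective over $\overline{\mathfrak M}_2$. Then $V$ is the pull back of the Hodge bundle. For each large $p$, Moret-Bailly (\cite{mb}) constructed a stable family of genus two over $\PP^1$ with Hodge bundle $\hol(p)\oplus\hol(-1)$. So $V_\fp$ is not nef for any large $p$.

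If $B$ is a curve and $Q$ has infinite monodromy, let $N(\fp)$ be the least $N$ such that the forms of degree $N$ on $V_\fp$ have no common nontrivial zero. Then $N(\fp)$ tends to infinity along the primes of Theorem \ref{main}. Indeed, for fixed $N$ the space $H^0(\Sym^NV)$ commutes with reduction at almost all primes, and its base locus is nonempty. This is why Theorem \ref{main} does not contradict \cite{cd1} and \cite{cd2}.

The last assertion of Theorem \ref{curves} depends on the geometric origin of $Q$. For arbitrary unitary flat bundles, Langer (\cite{langer2}) has shown that even \'etale triviality of almost all reductions does not force the monodromy to be finite.

\begin{question}
Let $f$ be a fibration over a curve, with fibres of dimension at least two. If $V_\fp$ is nef for almost all $\fp$, is $V$ semiample?
\end{question}

Our proof for curves uses that the centre $E$ acts by algebraic correspondences, in order to identify the permutation of the constituents induced by Frobenius. The same difficulty arises for the $p$-curvature conjecture for summands of Gauss--Manin connections (\cite{andre}).

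Two problems in characteristic zero, close to \cite{cd2}, are not settled here. The first is whether $V$ is semiample for every Kodaira fibration (see \cite{beyond}). For Kodaira fibrations over number fields, Theorem \ref{curves} shows that this is equivalent to the validity of Fujita's first theorem for almost all their reductions. The second is the sharp form of Oort's conjecture, which excludes Shimura curves in the Torelli locus for $g\ge8$. The range $g\ge1000$ is treated in \cite{chen}.

\section{Appendix}

\begin{prop}
Let $n\ge5$ be coprime to $6$, and let $I\subset\ZZ/n$ be the set of classes of the integers $j$ with $n/3<j<2n/3$. A unit $a$ satisfies $aI=I$ if and only if $a=\pm1$.
\end{prop}

\begin{proof}
Writing $k=2j-n$, we see that $T:=2I$ consists of the classes of the odd integers $k$ with $|k|<n/3$. It has the same stabilizer as $I$, and $-T=T$.

Assume that $aT=T$. Since $1\in T$, after a change of sign we can represent $a$ by an odd integer with $0<a<n/3$. Suppose that $a\ge3$.

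Let $t$ be the largest odd integer below $n/3$. Then $at\ge t+2>n/3$. So the least positive odd $k$ with $ak>n/3$ satisfies $3\le k\le t$, and its class lies in $T$. By minimality,
$$\frac n3<ak=a(k-2)+2a<n .$$
The only integer congruent to $ak$ which can have absolute value less than $n/3$ is therefore $ak-n$. This number is even. Hence $ak\notin T$, a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{andre} Y. Andr\'e, Sur la conjecture des $p$-courbures de Grothendieck--Katz et un probl\`eme de Dwork, in {\em Geometric aspects of Dwork theory}, de Gruyter (2004), 55--112.

\bibitem{bo} P. Berthelot, A. Ogus, {\em Notes on crystalline cohomology}, Princeton University Press (1978).

\bibitem{brenner} H. Brenner, On a problem of Miyaoka, in {\em Number fields and function fields---two parallel worlds}, Progr. Math. 239 (2005), 51--59.

\bibitem{beyond} F. Catanese, Kodaira fibrations and beyond: methods for moduli theory, Jpn. J. Math. 12 (2017), 91--174.

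\bibitem{cd1} F. Catanese, M. Dettweiler, Answer to a question by Fujita on Variation of Hodge Structures, arXiv:1311.3232.

\bibitem{cd2} F. Catanese, M. Dettweiler, Vector bundles on curves coming from Variation of Hodge Structures, arXiv:1505.05064.

\bibitem{chen} J. Chen, On the Coleman--Oort conjecture, arXiv:2612.29287.

\bibitem{hodge2} P. Deligne, Th\'eorie de Hodge II, Publ. Math. IHES 40 (1971), 5--57.

\bibitem{finitude} P. Deligne, Un th\'eor\`eme de finitude pour la monodromie, in {\em Discrete groups in geometry and analysis}, Progr. Math. 67 (1987), 1--19.

\bibitem{ejiri} S. Ejiri, Weak positivity theorem and Frobenius stable canonical rings of geometric generic fibers, J. Algebraic Geom. 26 (2017), 691--734.

\bibitem{eg} H. Esnault, M. Groechenig, Rigid connections and $F$-isocrystals, Acta Math. 225 (2020), 103--158.

\bibitem{faltings} G. Faltings, Crystalline cohomology and $p$-adic Galois representations, in {\em Algebraic analysis, geometry, and number theory}, Johns Hopkins University Press (1989), 25--80.

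\bibitem{fuj1} T. Fujita, On K\"ahler fiber spaces over curves, J. Math. Soc. Japan 30 (1978), 779--794.

\bibitem{fuj2} T. Fujita, The sheaf of relative canonical forms of a K\"ahler fiber space over a curve, Proc. Japan Acad. Ser. A 54 (1978), 183--184.

\bibitem{illusie} L. Illusie, R\'eduction semi-stable et d\'ecomposition de complexes de de Rham \`a coefficients, Duke Math. J. 60 (1990), 139--185.

\bibitem{jang} J. Jang, Generic ordinarity for semi-stable fibration, arXiv:0805.3982.

\bibitem{katata} Open problems, in {\em Classification of algebraic and analytic manifolds (Katata, 1982)}, Progr. Math. 39 (1983), 591--630.

\bibitem{kato} K. Kato, Logarithmic structures of Fontaine--Illusie, in {\em Algebraic analysis, geometry, and number theory}, Johns Hopkins University Press (1989), 191--224.

\bibitem{katz1} N. Katz, Nilpotent connections and the monodromy theorem, Publ. Math. IHES 39 (1970), 175--232.

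\bibitem{katz2} N. Katz, Algebraic solutions of differential equations ($p$-curvature and the Hodge filtration), Invent. Math. 18 (1972), 1--118.

\bibitem{ks} R. Krishnamoorthy, M. Sheng, Periodic de Rham bundles over curves, preprint (2020).

\bibitem{ls} H. Lange, U. Stuhler, Vektorb\"undel auf Kurven und Darstellungen der algebraischen Fundamentalgruppe, Math. Z. 156 (1977), 73--83.

\bibitem{langer1} A. Langer, Generic positivity and foliations in positive characteristic, Adv. Math. 277 (2015), 1--23.

\bibitem{langer2} A. Langer, Stability of vector bundles and reduction mod $p$, arXiv:2610.14276.

\bibitem{mb} L. Moret-Bailly, Familles de courbes et de vari\'et\'es ab\'eliennes sur $\PP^1$, Ast\'erisque 86 (1981), 109--140.

\bibitem{ns} M. S. Narasimhan, C. S. Seshadri, Stable and unitary vector bundles on a compact Riemann surface, Ann. of Math. 82 (1965), 540--567.

\bibitem{pat} Zs. Patakfalvi, Semi-positivity in positive characteristics, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 991--1025.

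\bibitem{steenbrink} J. Steenbrink, Limits of Hodge structures, Invent. Math. 31 (1976), 229--257.

\bibitem{tsuji} T. Tsuji, $p$-adic \'etale cohomology and crystalline cohomology in the semi-stable reduction case, Invent. Math. 137 (1999), 233--411.

\bibitem{viehweg} E. Viehweg, Weak positivity and the additivity of the Kodaira dimension for certain fibre spaces, Adv. Stud. Pure Math. 1 (1983), 329--353.

\end{thebibliography}
\end{document}
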